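\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\allowdisplaybreaks

\begin{document}

\title{Interference Is Harmless for Covert Communication, With or Without the Square-Root Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a $K$-user discrete memoryless interference channel observed by a warden. Cho and Lee found its covert capacity region under two absolute-continuity assumptions and a convex-hull assumption. We determine the region, together with the key lengths, assuming only that no independent, nondeterministic inputs reproduce the warden's idle output distribution. When the direct links distinguish their inputs, this assumption holds exactly when all covert rates vanish. Over $n$ channel uses, the throughput of user $k$ scales as $n^{1-\beta_k}$, possibly times $\log n$, for a rational $\beta_k\in(0,1/2]$. Every such exponent occurs, and two users can already reach $n^{3/4}$. The region never depends on the cross links. Treating interference as noise is optimal throughout the square-root regime, including the case left open by Cho and Lee, and secret time hopping is optimal in general.
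\end{abstract}

\section{Introduction}
In covert communication, messages must be delivered reliably while a warden remains unable to tell whether anything is being sent. On typical point-to-point channels, the number of bits that can be sent in $n$ channel uses is of order $\sqrt n$ \cite{Bash,Wang,Bloch}. Two exceptions to this square-root law are known for discrete memoryless channels. The order is $\sqrt n\log n$ if an input can produce a receiver output that is impossible under silence \cite[App.~G]{Bloch}. The order is $n$ if a mixture of inputs looks like silence to the warden \cite{Wang}.

Covert capacity regions are also known for multiple-access channels \cite{MAC} and some broadcast channels \cite{TanLee,Steinberg}. For the discrete memoryless interference channel (DM-IC), Cho and Lee \cite{ChoLee} proved that treating interference as noise (TIN) is optimal under three assumptions:
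\begin{itemize}
\item[(i)] every receiver output that can occur can also occur under silence;
\item[(ii)] the same holds for the warden's output;
\item[(iii)] the warden's idle distribution is outside the convex hull of its other output distributions.
\end{itemize}
They posed the removal of (i) as an open problem and expected that it would require more than TIN. Bounhar, Sarkiss, and Wigger \cite{Bounhar} later obtained the full tradeoff between messages and keys and added non-covert users, still under absolute continuity and at the square-root scale. Erdo\u{g}an \emph{et al.} \cite{Alarm} studied two-way channels on which simultaneous transmissions raise an alarm, so that (ii) fails. ZivariFard, Wang, and Ashikhmin \cite{Positive} gave conditions for positive covert rates, including for multiple-access channels with independent inputs.

Here we remove (i) and (ii), and we weaken (iii) to the condition that separates zero from positive rates. Without (i), TIN remains optimal in the square-root regime, which answers the question of \cite{ChoLee}. Without (ii), the users time-share among the groups that may transmit together. The failure of (iii) need not give a positive rate, contrary to a remark in \cite[Sec.~II]{ChoLee}. Independent transmitters may cancel one another at the warden only up to a finite order, and this produces scaling laws strictly between $\sqrt n$ and $n$. To our knowledge, these laws have not been identified before for DM-ICs or multiple-access channels.

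Several tools are borrowed. The use of resolvability for covertness is from \cite{Bloch,MAC}, and our resolvability estimate follows the methods of \cite{Hou,Hayashi}. Coded time-sharing is used in \cite{Bounhar}. Selecting slots with a secret key goes back to \cite{Bash}. The observation that a secret schedule can be hidden at negligible cost appears in \cite{Alarm}, where the two users share one schedule. Our transmitters hop independently.

Sections \ref{sec:problem}--\ref{sec:proof} formulate, state, and prove the result for binary inputs. Section \ref{sec:ext} treats arbitrary finite alphabets and shows that the remaining assumption is sharp. Section \ref{sec:concl} concludes.

\textbf{Notation}: Let $\cK=\{1,\dots,K\}$. Boldface denotes length-$n$ sequences, and the subscript $-k$ denotes all users other than $k$. Logarithms are natural, $D(\cdot\|\cdot)$ is relative entropy, $\ll$ is absolute continuity, and $[x]^+=\max(x,0)$. Asymptotic estimates are uniform in the slot index $i$.

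\section{Problem Formulation}\label{sec:problem}
Each transmitter (Tx) has input alphabet $\{0,1\}$, where $0$ is the off symbol. All output alphabets are finite. When exactly the users in $\cU\subseteq\cK$ send $1$, receiver (Rx) $k$ observes $Y_k\sim W^{(k)}_{\cU}$ and the warden observes $Z\sim Q_{\cU}$. We use the subscript $0$ for $\cU=\emptyset$ and $j$ for $\cU=\{j\}$. Independent Bernoulli inputs with means $p\in[0,1]^K$ give the warden the distribution
\[
Q[p]=\sum_{\cU\subseteq\cK}\ \prod_{j\in\cU}p_j\prod_{j\notin\cU}(1-p_j)\,Q_{\cU}.
\]
The codes are those of \cite[Def.~1]{ChoLee}.

\begin{definition}
In a code of length $n$, user $k$ has a message $\mathsf M_k$ and a key $\mathsf S_k$, uniform on sets of sizes $M_k$ and $J_k$. All messages and keys are independent. Tx $k$ sends a codeword $\mathbf x_k(\mathsf M_k,\mathsf S_k)$, and Rx $k$ estimates $\mathsf M_k$ from $\mathbf Y_k$ and $(\mathsf S_1,\dots,\mathsf S_K)$. The code has \emph{pairwise keys} if Rx $k$ uses no key other than $\mathsf S_k$.
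\end{definition}

Let $P_e$ be the probability that some receiver errs, and let $\hat Q^n$ be the distribution of $\mathbf Z$. We fix a covertness budget $\delta_n$ with $\delta_n\to0$ and $n\delta_n/\log^2n\to\infty$, and require
\begin{equation}\label{eq:covert}
D(\hat Q^n\|Q_0^{\times n})\le\delta_n .
\end{equation}
We write $t=\delta_n/n$ for the budget per slot. Until Section \ref{sec:ext}, our only assumption is
\begin{equation}\tag{A}
Q[p]=Q_0\quad\text{only if}\quad p=0 .
\end{equation}
It is implied by (iii). Under (A), a user with $Q_k\not\ll Q_0$ can never send $1$ when $n$ is large (see Section \ref{sec:conv}). We delete such users, so that $Q_k\ll Q_0$ for all $k$. Nothing is assumed about the supports of the other distributions.

To find the right normalization, let $\|f\|^2=\sum_{z\in\supp Q_0}f(z)^2/Q_0(z)$ and define
\[
\cP=\{p\in[0,1]^K:Q[p]\ll Q_0\},\qquad \chi(p)=\tfrac12\|Q[p]-Q_0\|^2\quad(p\in\cP).
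\]

\begin{lemma}\label{lem:exp}
For each $k$ there are $a_k>0$ and a rational $\beta_k\in(0,1/2]$ such that
\[
h_k(t):=\max\{p_k:p\in\cP,\ \chi(p)\le t\}=(a_k+o(1))\,t^{\beta_k}\qquad(t\downarrow0).
\]
Consequently, for some constant $C$,
\begin{equation}\label{eq:loj}
p_k\le C\chi(p)^{\beta_k}\qquad\text{for all }p\in\cP,\ k\in\cK .
\end{equation}
\end{lemma}

The proof is in Section \ref{sec:prelim}. Put $\beta_*=\min_k\beta_k$, $\cN_k=\supp W_k^{(k)}\setminus\supp W_0^{(k)}$, and $\kappa_k=W_k^{(k)}(\cN_k)$. Call user $k$ \emph{regular} if $\kappa_k=0$ and \emph{singular} otherwise. Define
\[
N_k=nt^{\beta_k}=n^{1-\beta_k}\delta_n^{\beta_k},\qquad
(T_k,c_k)=\begin{cases}
\big(N_k,\ D(W_k^{(k)}\|W_0^{(k)})\big), & k\text{ regular},\\
\big(N_k\log(1/t),\ \beta_k\kappa_k\big), & k\text{ singular}.
\end{cases}
\]
Note that $N_k\ge\sqrt{n\delta_n}$, so $N_k/\log n\to\infty$.

\begin{definition}
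A pair $(R,L)\in\mathbb R_+^{2K}$ is achievable if some sequence of codes satisfies \eqref{eq:covert} for large $n$, has $P_e\to0$, and obeys
\[
\liminf_n\frac{\log M_k}{T_k}\ge R_k,\qquad \limsup_n\frac{\log J_k}{N_k}\le L_k\qquad(k\in\cK).
\]
Let $\mathcal R$ be the closure of the set of achievable pairs. Its projection onto $R$ is the covert capacity region.
\end{definition}

\section{Main Results}\label{sec:results}
For $\rho\in\mathbb R_+^K$, define the limiting covertness cost
\[
\psi(\rho)=\inf\Big\{\liminf_{j\to\infty}\frac{\chi(p^j)}{t_j}\ :\ t_j\downarrow0,\ p^j\in\cP,\ \frac{p^j_k}{t_j^{\beta_k}}\to\rho_k\text{ for all }k\Big\},
\]
with $\inf\emptyset=\infty$. Let $\cS$ be the closure of the set of finite convex combinations
\begin{equation}\label{eq:S}
\rho=\sum_\ell\lambda_\ell\rho^{(\ell)}\qquad\text{with}\qquad\sum_\ell\lambda_\ell\psi(\rho^{(\ell)})\le1 .
\end{equation}
Both objects depend only on the single-letter channel to the warden.

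\begin{theorem}\label{thm:main}
Under (A), $\mathcal R$ is the set of $(R,L)\in\mathbb R_+^{2K}$ such that, for some $\rho\in\cS$,
\begin{align}
R_k&\le c_k\rho_k &&\text{for every }k,\label{eq:rate}\\
L_k&\ge\rho_k\,[D(Q_k\|Q_0)-c_k]^+ &&\text{for every regular }k.\label{eq:key}
\end{align}
All of $\mathcal R$ is achieved by time-sharing and TIN, with pairwise keys, if
\begin{equation}\tag{T}
\sum_{j\in\cU}\beta_j\ge\beta_k\qquad\text{whenever }W^{(k)}_{\cU}(\cN_k)>0 .
\end{equation}
In particular, (T) holds if all users are regular or if all exponents are equal.
\end{theorem}

We make three comments.
\begin{enumerate}
\item User $k$ sends about $\rho_kN_k$ ones. The set $\cS$ is compact and contains a point with all coordinates positive (Lemma \ref{lem:S}). Hence $T_k$ is the exact order of the throughput of every user with $W_k^{(k)}\ne W_0^{(k)}$, and all these orders are attained at once.
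\item Rx $k$ enters \eqref{eq:rate} and \eqref{eq:key} only through $W_0^{(k)}$ and $W_k^{(k)}$. The region is thus the same as if there were no interference.
\item Under (T), the proof uses no key at all for singular users, or for regular users with $c_k>D(Q_k\|Q_0)$.
\end{enumerate}

The next three corollaries make the theorem explicit. Call $\cU$ \emph{admissible} if $Q_{\cU'}\ll Q_0$ for all $\cU'\subseteq\cU$. For a probability vector $\alpha$ on $\cK$, let $\chi^2(\alpha)=\|\sum_k\alpha_kQ_k-Q_0\|^2$.

\begin{corollary}[Square-root regime]\label{cor:sqrt}
Assume (A). If $\chi^2(\alpha)>0$ for every $\alpha$ with admissible support, then all $\beta_k$ equal $1/2$, TIN with pairwise keys is optimal, and
\[
\cS=\operatorname{conv}\Big(\{0\}\cup\Big\{\frac{\alpha}{\sqrt{\chi^2(\alpha)/2}}:\supp\alpha\text{ is admissible}\Big\}\Big).
\]
If instead $\chi^2(\alpha)=0$ for some $\alpha$ with admissible support, then $\beta_k\le1/4$ for all $k\in\supp\alpha$.
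\end{corollary}

Under (ii) and (iii), every set is admissible and $\psi$ is a convex quadratic form, so time-sharing is unnecessary. Adding (i) gives the region of \cite[Thm.~1]{ChoLee}, with the budget $\delta_n$ in place of the realized divergence. Without (i), the bound for a singular user becomes
\[
\liminf_n\frac{\log M_k}{\sqrt{n\delta_n}\,\log(n/\delta_n)}\le\frac{\alpha_k\kappa_k}{\sqrt{2\chi^2(\alpha)}},
\]
and TIN attains it while the regular users keep their usual rates. This settles the problem in \cite[Remark~1]{ChoLee}. Joint decoding is not needed even when an interferer produces the same new outputs as the intended transmitter.

\begin{corollary}[Two users]\label{cor:two}
Let $K=2$ and assume (A). Either the first case of Corollary \ref{cor:sqrt} holds, or $Q_{\{1,2\}}\ll Q_0$ and $Q_2-Q_0=-\zeta(Q_1-Q_0)$ for some $\zeta>0$. In the latter case, let $\Delta$ be the component of $Q_{\{1,2\}}-Q_1-Q_2+Q_0$ orthogonal to $Q_1-Q_0$ in the inner product of $\|\cdot\|$. Then $\Delta\neq0$, $\beta_1=\beta_2=1/4$, and $\cS$ is the segment from $0$ to
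\[
\big(2/\|\Delta\|^2\big)^{1/4}\big(\zeta^{1/2},\zeta^{-1/2}\big).
\]
In both cases TIN with pairwise keys is optimal.
\end{corollary}

For example, take
\[
Q_0=(\tfrac13,\tfrac13,\tfrac13),\quad Q_1=(\tfrac12,\tfrac16,\tfrac13),\quad Q_2=(\tfrac16,\tfrac12,\tfrac13),\quad Q_{\{1,2\}}=(\tfrac14,\tfrac14,\tfrac12).
\]
Here $\zeta=1$ and $\|\Delta\|^2=1/8$. Either user alone can send only $O(\sqrt{n\delta_n})$ ones. Two regular users together achieve
\[
\log M_k\sim2\,D(W_k^{(k)}\|W_0^{(k)})\,n^{3/4}\delta_n^{1/4},\qquad k=1,2,
\]
and neither can do better. The rates vanish although $Q_0=(Q_1+Q_2)/2$.

\begin{corollary}[All rational exponents]\label{cor:all}
For every rational $\beta\in(0,1/2]$, there is a binary-input DM-IC satisfying (A) in which the optimal throughput of some user is $\Theta(n^{1-\beta}\delta_n^{\beta})$.
\end{corollary}

\begin{remark}\label{rem:T}
Condition (T) fails when denser users mask the outputs in $\cN_k$. Suppose that $\beta_1=1/4$, $\beta_3=1/2$, and $Y_3=\max(X_1,X_3)$. Independent inputs with $p_j\asymp t^{\beta_j}$ give $I(X_3;Y_3)\sim p_3\log(1/p_1)$, which is half of the interference-free value. Our scheme recovers this loss by confining each transmitter to a small key-dependent set of slots that the other receivers discard.
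\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Geometry of the Covertness Constraint}\label{sec:prelim}
We use two standard facts from real algebraic geometry \cite[Chs.~2--3]{BPR}. First, by the Tarski--Seidenberg theorem, maxima and minima of semialgebraic functions over semialgebraic families of compact sets are semialgebraic in the parameter. Second, by Puiseux expansion, a semialgebraic function $f:(0,1)\to\mathbb R$ either vanishes near $0$ or satisfies $f(t)=(a+o(1))t^\beta$ as $t\downarrow0$, with $a\ne0$ and $\beta$ rational.

\begin{proof}[Proof of Lemma \ref{lem:exp}]
The set $\cP$ is compact and semialgebraic, and $\chi$ is a polynomial on it. Hence $h_k$ is semialgebraic. By (A) and compactness, $h_k(t)\to0$. Letting only user $k$ transmit gives $h_k(t)\ge\sqrt{2t}/\|Q_k-Q_0\|$ for small $t$. So the expansion of $h_k$ has an exponent in $(0,1/2]$. The \L{}ojasiewicz-type inequality \eqref{eq:loj} follows from $p_k\le h_k(\chi(p))$ and $h_k\le1$.
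\end{proof}

Since $(1+x)\log(1+x)-x=\frac12x^2(1+O(x))$, we also have
\begin{equation}\label{eq:taylor}
D(Q[p]\|Q_0)=(1+o(1))\chi(p)\qquad\text{as }p\to0\text{ in }\cP .
\end{equation}

\begin{lemma}\label{lem:S}
\begin{enumerate}
\item[(a)] The set $\cS$ is compact. The combinations \eqref{eq:S} with $\sum_\ell\lambda_\ell\psi(\rho^{(\ell)})<1$ and all $\rho_k>0$ are dense in $\cS$.
\item[(b)] If $\psi(\rho)<\infty$, there are $p(t)\in\cP$ such that $p_k(t)/t^{\beta_k}\to\rho_k$ for all $k$ and $\chi(p(t))/t\to\psi(\rho)$ as $t\downarrow0$.
\item[(c)] Let $p_1,\dots,p_n\in\cP$ depend on $n$ and satisfy $\sum_i\chi(p_i)\le(1+o(1))\delta_n$. Then the vectors $(\sum_ip_{ik}/N_k)_{k\in\cK}$ are bounded, and their limit points lie in $\cS$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{eq:loj}, $\rho_k\le C\psi(\rho)^{\beta_k}$, so $\cS$ is bounded by Jensen's inequality. The maximizers defining $h_k(t)$, with coordinate $j$ divided by $t^{\beta_j}$, are bounded. Any limit point has $\psi\le1$ and $k$th coordinate $a_k>0$. Mixing a combination \eqref{eq:S} with small amounts of these $K$ points and of $0$, where $\psi(0)=0$, proves density.

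(b) The function
\[
f(t)=\min_{p\in\cP}\Big\{\sum_k\big(p_kt^{-\beta_k}-\rho_k\big)^2+\big(\chi(p)/t-\psi(\rho)\big)^2\Big\}
\]
is semialgebraic because the $\beta_k$ are rational. The definition of $\psi$ gives $\liminf_{t\downarrow0}f(t)=0$. By Puiseux expansion, $f(t)\to0$. Take $p(t)$ to be a minimizer.

(c) Let $\mu_n$ be the empirical distribution of the $n$ points $(r,w)=\big((p_{ik}t^{-\beta_k})_k,\ \chi(p_i)/t\big)$. Then $\int w\,d\mu_n\le1+o(1)$. By \eqref{eq:loj} and $\beta_k\le1/2$, these points satisfy $r_k^2\le C^2(1+w)$. Hence $(\mu_n)$ is tight and $r$ is uniformly integrable. The vector in (c) equals $\int r\,d\mu_n$, so it is bounded.

Let $\rho$ be a limit point. Along a further subsequence, $\mu_n$ converges weakly to some $\mu$ with $\int r\,d\mu=\rho$ and $\int w\,d\mu\le1$. Every $(r,w)\in\supp\mu$ is a limit of points of $\supp\mu_n$, so $\psi(r)\le w$. The mean of $\mu$ therefore lies in the closed convex hull of $\{(r,w):\psi(r)\le w\}$. Thus $\rho$ is a limit of finite convex combinations whose average costs are at most $1+o(1)$. Mixing these with a vanishing amount of $0$ shows that $\rho\in\cS$.
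\end{proof}

\subsection{Achievability}
By Lemma \ref{lem:S}(a), it suffices to treat a combination \eqref{eq:S} with all $\rho_k>0$ and $\sigma:=\sum_\ell\lambda_\ell\psi(\rho^{(\ell)})<1$. Divide the block into phases of $\lambda_\ell n+O(1)$ slots. For a slot $i$ in phase $\ell$, let $p_i$ be the vector $p(t)$ that Lemma \ref{lem:S}(b) provides for $\rho^{(\ell)}$. Using \eqref{eq:taylor}, we obtain
\begin{equation}\label{eq:schedule}
p_{ik}=O(t^{\beta_k}),\qquad\sum_ip_{ik}=(\rho_k+o(1))N_k,\qquad\sum_iD(Q[p_i]\|Q_0)=(\sigma+o(1))\delta_n .
\end{equation}

\subsubsection{Time Hopping and TIN}
Fix $\eta\in(0,1]$. For every user $k$ and key value $s$, draw a pattern $\mathbf U_k(s)$ with Bernoulli$(\eta)$ entries. For every message $m$, set
\[
X_{ki}(m,s)=U_{ki}(s)\tilde X_{ki}(m,s),\qquad\tilde X_{ki}(m,s)\sim\text{Bernoulli}(p_{ik}/\eta).
\]
All draws are independent. Averaged over the codebooks, the transmitted symbols are independent Bernoulli$(p_{ik})$ variables.

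There are two modes, and $G_i$ indicates whether Rx $k$ retains slot $i$. In the \emph{hopping mode}, $\eta<1$ and $G_i=\prod_{j\ne k}(1-U_{ji}(\mathsf S_j))$. In the \emph{TIN mode}, used only under (T), $\eta=1$ and $G_i=1$, so the keys are pairwise. Let $\theta=\Pr(G_i=1)$, which equals $(1-\eta)^{K-1}$ or $1$, respectively.

Fix $\xi\in(0,1)$. For a regular user, let $g=\xi+(1-\xi)W_k^{(k)}/W_0^{(k)}$ on $\supp W_0^{(k)}$. For a singular user, let $g=t^{-\beta_k}$ on $\cN_k$. In both cases let $g=1$ elsewhere. Rx $k$ outputs a message that maximizes
\[
\Lambda(m)=\sum_iG_iX_{ki}(m,\mathsf S_k)\log g(Y_{ki}).
\]

\subsubsection{Message Sizes for Reliability}
\begin{lemma}\label{lem:rel}
Let $\epsilon>0$ and $M_k=\lceil\exp([c_k\rho_k-\epsilon]^+T_k)\rceil$. If $(1-\xi)\theta$ is close enough to $1$, then $\E P_e\to0$.
\end{lemma}
\begin{proof}
Fix $k$ with $c_k\rho_k>\epsilon$, since otherwise $M_k=1$. Put $\tau=(c_k\rho_k-\epsilon/2)T_k$. All probabilities below include the codebook randomness, which makes the slots independent.

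For the transmitted codeword, $\Pr(G_iX_{ki}=1)=\theta p_{ik}$. Given this event, $Y_{ki}$ has distribution $W_k^{(k)}+o(1)$. The mean of $\log g$ under $W_k^{(k)}$ equals $c_k\log(1/t)$ for a singular user. For a regular user it is at least $(1-\xi)c_k$, by concavity of the logarithm. Also $|\log g|=O(T_k/N_k)$ in both cases. Hence the score $\Lambda$ of the true message satisfies
\[
\E\Lambda\ge\big((1-\xi)\theta c_k\rho_k-o(1)\big)T_k,\qquad\operatorname{Var}\Lambda=O(T_k^2/N_k).
\]
Chebyshev's inequality gives $\Pr(\Lambda\le\tau)\to0$.

Let $\mathbf X'$ be the codeword of another message with the same key, and let $\Lambda'$ be its score. Then
\[
\E e^{\Lambda'}=\prod_i\Big(1+\theta p_{ik}\,\E\big[g(Y_{ki})-1\,\big|\,G_iX_i'=1\big]\Big).
\]
Given $G_iX_i'=1$, the symbol $X_{ki}$ is Bernoulli$(p_{ik}/\eta)$. The other inputs are zero in the hopping mode and independent Bernoulli$(p_{ij})$ in the TIN mode. Thus $Y_{ki}$ has distribution $W_0^{(k)}+o(1)$.

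For a regular user, $g$ is bounded and has mean $1$ under $W_0^{(k)}$, so the conditional expectation is $o(1)$. For a singular user, the conditional probability of $\cN_k$ is at most $p_{ik}/\eta$ in the hopping mode. In the TIN mode it is at most
\[
\sum_{\cU:\,W_{\cU}^{(k)}(\cN_k)>0}\ \prod_{j\in\cU}p_{ij}.
\]
Both bounds are $O(t^{\beta_k})$, by \eqref{eq:schedule} and (T), so the conditional expectation is $O(1)$. In every case, $\log\E e^{\Lambda'}\le o(T_k)$. The probability that some wrong message has score at least $\tau$ is therefore at most $M_ke^{-\tau+o(T_k)}$, which tends to $0$.
\end{proof}

\subsubsection{Codebook Sizes for Covertness}
\begin{lemma}\label{lem:res}
Suppose that $\log(M_kJ_k)\ge(\rho_kD(Q_k\|Q_0)+\epsilon)N_k$ for all $k$. In the hopping mode, suppose also that $\log J_k\ge\epsilon N_k$. Then $\E D(\hat Q^n\|Q_0^{\times n})\le(\sigma+o(1))\delta_n$.
\end{lemma}
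\begin{proof}
Let $\mathsf C_k$ be the random codebook of user $k$, including its patterns. Since $\E\hat Q^n=\prod_iQ[p_i]$,
\begin{equation}\label{eq:split}
\E D(\hat Q^n\|Q_0^{\times n})=I(\mathsf C_1,\dots,\mathsf C_K;\mathbf Z)+\sum_iD(Q[p_i]\|Q_0).
\end{equation}
Given the transmitted codewords $\mathbf X_{-k}$, the other codebooks are independent of $(\mathsf C_k,\mathbf Z)$. The chain rule therefore gives
\begin{equation}\label{eq:chain}
I(\mathsf C_1,\dots,\mathsf C_K;\mathbf Z)\le\sum_kI(\mathsf C_k;\mathbf Z,\mathbf X_{-k}).
\end{equation}
By \eqref{eq:schedule}, it remains to show that each summand is $o(\delta_n)$.

Fix $k$ and write $\mathbf B=(\mathbf Z,\mathbf X_{-k})$. Let $\mathbf U$ and $\mathbf X$ be the pattern and codeword used by Tx $k$, and put
\[
\Xi_U=\frac{P(\mathbf B|\mathbf U)}{P(\mathbf B)},\qquad\Xi_X=\frac{P(\mathbf B|\mathbf X)}{P(\mathbf B)}.
\]
The likelihood $P(\mathbf B|\mathsf C_k)$ is the average of the likelihoods of the $M_kJ_k$ codewords. Given $(\mathbf U,\mathbf X,\mathbf B)$, the likelihood of an unsent codeword has mean $P(\mathbf B|\mathbf U)$ if it belongs to the key in use, and mean $P(\mathbf B)$ otherwise. By Jensen's inequality,
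\begin{equation}\label{eq:oneshot}
I(\mathsf C_k;\mathbf B)\le\E\log\Big(\frac{J_k-1}{J_k}+\frac{M_k-1}{M_kJ_k}\Xi_U+\frac{\Xi_X}{M_kJ_k}\Big)
\le\frac1\nu\Big(\frac{(\E\Xi_U)^\nu}{J_k^\nu}+\frac{\E\Xi_X^\nu}{(M_kJ_k)^\nu}\Big)
\end{equation}
for $0<\nu\le1$. The last step uses $\log(1+x+y)\le(x^\nu+y^\nu)/\nu$. In the TIN mode $\Xi_U=1$, so the first term on the right can be omitted.

Both moments factor over the slots. In slot $i$, write $q=p_{ik}$. The event $X_{-k,i}\ne0$ has probability $O(t^{\beta_*})$, and we condition on the value of $X_{-k,i}$.

\emph{The moment of $\Xi_X$.} Let $\Gamma=Q_k/Q_0$ and $\varphi(\nu)=\E_{Q_0}\Gamma^{1+\nu}-1\ge0$. If $X_{-k,i}=0$, the conditional moment is
\begin{equation}\label{eq:moment}
\E_{Q_0}\frac{1-q+q\Gamma^{1+\nu}}{(1-q+q\Gamma)^\nu}=1+q\varphi(\nu)+O(q^2).
\end{equation}
Otherwise, the likelihood ratio for input $x$ is at most $1/\Pr(X_{ki}=x)$, so the conditional moment is at most $1+q^{1-\nu}$. For $\nu\le\beta_*$ we have $t^{\beta_*}q^{1-\nu}=o(t^{\beta_k})$. Hence
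\[
\log\E\Xi_X^\nu\le(\rho_k\varphi(\nu)+o(1))N_k .
\]
As $\nu\downarrow0$, $\varphi(\nu)/\nu\to D(Q_k\|Q_0)$. For a small fixed $\nu$, the second term in \eqref{eq:oneshot} is thus $e^{-\Omega(N_k)}$.

\emph{The moment of $\Xi_U$.} The conditional moment is $1$ plus the chi-squared divergence between the conditional joint distribution of $(U_i,Z_i)$ and the product of its marginals. If $X_{-k,i}=0$, then $Z_i$ given $U_i=u$ has distribution $Q_0+(uq/\eta)(Q_k-Q_0)$, so this divergence is $O(q^2)$. Otherwise, data processing bounds it by the same divergence for $(U_i,X_i)$, which equals
\[
\frac{(1-\eta)q}{\eta(1-q)}=O(q).
\]
Hence $\log\E\Xi_U=O(nt^{\beta_k+\beta_*})=o(N_k)$, and the first term in \eqref{eq:oneshot} is also $e^{-\Omega(N_k)}$.

Finally, $e^{-\Omega(N_k)}=o(\delta_n)$ because $N_k/\log n\to\infty$ and $n\delta_n\to\infty$.
\end{proof}

Take $\epsilon$ smaller than $c_k\rho_k$ for every singular $k$, and take $M_k$ as in Lemma \ref{lem:rel}. Let $L_k^\circ$ be the right side of \eqref{eq:key} for regular users and $0$ for singular users. Set $J_k=\lceil\exp((L_k^\circ+2\epsilon)N_k)\rceil$. The hypotheses of Lemma \ref{lem:res} then hold for large $n$; for singular users this is because $T_k/N_k\to\infty$.

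By Markov's inequality, \eqref{eq:covert} holds with probability at least $1-\sigma-o(1)$, which is bounded away from zero. By Lemma \ref{lem:rel}, $P_e\to0$ in probability. Some deterministic sequence of codes therefore meets both requirements. Letting $\epsilon\downarrow0$ proves achievability.

In the TIN mode only the product $M_kJ_k$ is constrained. For small $\epsilon$, we may then take $J_k=1$ whenever $k$ is singular or $c_k>D(Q_k\|Q_0)$.

\subsection{Converse}\label{sec:conv}
Consider codes with $P_e\to0$ that satisfy \eqref{eq:covert}, and let $p_{ik}=\Pr(X_{ki}=1)$. The inputs in a slot are independent across users, so $Z_i\sim Q[p_i]$. Relative entropy from a product distribution is superadditive, which gives
\[
\sum_iD(Q[p_i]\|Q_0)\le\delta_n .
\]
Thus every $p_i$ lies in $\cP$. By (A) and compactness, $\max_{i,k}p_{ik}\to0$. In particular, for large $n$, $p_{ik}>0$ forces $Q_k\ll Q_0$, as claimed in Section \ref{sec:problem}.

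By \eqref{eq:taylor}, $\sum_i\chi(p_i)\le(1+o(1))\delta_n$. Lemma \ref{lem:S}(c) gives a subsequence and a point $\rho\in\cS$ with $\sum_ip_{ik}=(\rho_k+o(1))N_k$ for all $k$. We work along this subsequence.

\subsubsection{Bound on the Message Sizes}
Reveal all keys and all other messages to Rx $k$. Fano's inequality and memorylessness give
\begin{equation}\label{eq:fano}
(1-P_e)\log M_k\le\log2+\sum_iI(X_{ki};Y_{ki}|X_{-k,i}).
\end{equation}
Set $\gamma=t$ for a regular user and $\gamma=t^{\beta_k}$ for a singular user, so that $n\gamma=o(T_k)$. For each value of $X_{-k,i}$, let $\tilde W$ be the mixture of the output distribution for $X_{ki}=0$, with weight $1-\gamma$, and the uniform distribution, with weight $\gamma$. The conditional mutual information is at most the average divergence of the output distributions from $\tilde W$. We bound these divergences as follows.
\begin{itemize}
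\item For $X_{ki}=0$, the divergence is at most $-\log(1-\gamma)\le2\gamma$.
\item For $X_{ki}=1$ and $X_{-k,i}=0$, it is at most $c_k+2\gamma$ for a regular user and $\kappa_k\log(1/\gamma)+O(1)$ for a singular user. Both bounds are $(c_k+o(1))T_k/N_k$.
\item In all cases it is $O(\log(1/t))$, because of the uniform component.
\end{itemize}
Therefore
\[
\sum_iI(X_{ki};Y_{ki}|X_{-k,i})\le(c_k\rho_k+o(1))T_k+O(\log(1/t))\sum_{j\ne k}\sum_ip_{ik}p_{ij}.
\]
Since $\beta_k+\beta_j\le1$, \eqref{eq:loj} and Jensen's inequality give
\[
\sum_ip_{ik}p_{ij}\le C^2\sum_i\chi(p_i)^{\beta_k+\beta_j}=O(N_kt^{\beta_j}).
\]
The collision term is thus $o(N_k)$, and \eqref{eq:fano} yields
\begin{equation}\label{eq:Mbound}
\log M_k\le(c_k\rho_k+o(1))T_k .
\end{equation}
This proves \eqref{eq:rate}, whatever the key lengths.

\subsubsection{Bound on the Key Sizes}
The codeword $\mathbf X_k$ takes at most $M_kJ_k$ values. Using superadditivity again,
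\begin{align*}
\log(M_kJ_k)\ge I(\mathbf X_k;\mathbf Z)&=\E D(P_{\mathbf Z|\mathbf X_k}\|Q_0^{\times n})-D(\hat Q^n\|Q_0^{\times n})\\
&\ge\sum_ip_{ik}D(P_{Z_i|X_{ki}=1}\|Q_0)-\delta_n .
\end{align*}
The distributions $P_{Z_i|X_{ki}=1}$ converge uniformly to $Q_k$. By lower semicontinuity of relative entropy,
\[
\log(M_kJ_k)\ge(\rho_kD(Q_k\|Q_0)-o(1))N_k .
\]
For a regular user, subtracting \eqref{eq:Mbound} proves \eqref{eq:key} with the same $\rho$. The set described in Theorem \ref{thm:main} is closed because $\cS$ is compact. This completes the proof of the theorem.\hfill$\square$

\subsection{Proofs of the Corollaries}
\begin{proof}[Proof of Corollary \ref{cor:sqrt}]
A vector $p\in[0,1)^K$ lies in $\cP$ exactly when its support is admissible. Moreover,
\[
Q[p]-Q_0=\sum_kp_k(Q_k-Q_0)+O(|p|^2).
\]
In the first case, compactness gives $\chi(p)=\Omega(|p|^2)$ near $0$ in $\cP$, so every $\beta_k$ equals $1/2$. It follows that $\psi(\rho)=\frac12\|\sum_k\rho_k(Q_k-Q_0)\|^2$ if $\supp\rho$ is admissible, and $\psi(\rho)=\infty$ otherwise.

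The points with $\psi=1$ are the listed points $\alpha/\sqrt{\chi^2(\alpha)/2}$, and they form a compact set. By homogeneity, a combination \eqref{eq:S} is a combination of such points with coefficients $\lambda_\ell\sqrt{\psi(\rho^{(\ell)})}$. These coefficients sum to at most $1$ by Jensen's inequality, so $\cS$ is contained in the stated hull. The reverse inclusion is immediate.

In the second case, $\chi(x\alpha)=O(x^4)$ as $x\downarrow0$. Hence $h_k(t)=\Omega(t^{1/4})$ for $k\in\supp\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
By (A), $Q_1\ne Q_0$ and $Q_2\ne Q_0$. So $\chi^2(\alpha)$ can vanish on an admissible support only in the stated way. In that case, for some real $b$,
\[
2\chi(p)=(p_1-\zeta p_2+bp_1p_2)^2\|Q_1-Q_0\|^2+p_1^2p_2^2\|\Delta\|^2 .
\]
The first term vanishes on the curve $p_1=\zeta p_2/(1+bp_2)$, so (A) forces $\Delta\ne0$. If $\chi(p)\le t$, then $p_1p_2$ and $p_1-\zeta p_2$ are both $O(\sqrt t)$, and hence $p_1,p_2=O(t^{1/4})$. The curve attains this order. Therefore $\beta_1=\beta_2=1/4$, and $\psi(\rho)=\frac12\rho_1^2\rho_2^2\|\Delta\|^2$ on the line $\rho_1=\zeta\rho_2$, with $\psi=\infty$ elsewhere. This function is convex, so $\cS=\{\psi\le1\}$, which is the stated segment.
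\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Write $\beta=a/(2b)$ with integers $1\le a\le b$, and let $K=b+1$. Define
\[
F(p)=(p_2-p_1,\ \dots,\ p_b-p_1,\ p_1\cdots p_b,\ p_K-p_1\cdots p_a)\in[-1,1]^K .
\]
On input $x$, let the warden observe $(j,\pm)$, $j\in\cK$, with probability $(1\pm F_j(x))/(2K)$. Then $Q_0$ is uniform. Since $F$ is affine in each coordinate, $\chi(p)=|F(p)|^2/(2K)$. The only zero of $F$ is $0$, so (A) holds.

If $|F(p)|\le\epsilon$, then $p_j=p_1+O(\epsilon)$ for $j\le b$ and $p_1^b=O(\epsilon)$. Hence $p_K=O(\epsilon^{a/b})$. The choice $p_1=\dots=p_b=\epsilon^{1/b}$, $p_K=\epsilon^{a/b}$ attains this order, so $\beta_K=a/(2b)$. Let each Rx $k$ observe $X_k$ through a binary symmetric channel with crossover probability $1/4$, and apply Theorem \ref{thm:main}.
\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{Non-binary Inputs and Several Silent Input Vectors}
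Let the input alphabets $\mathcal X_k\ni0$ be arbitrary finite sets. Write $Q[P]$ for the warden's distribution under a product input distribution $P=\prod_kP_k$. We replace (A) by the weaker assumption
\begin{equation}\tag{A$'$}
Q[P]=Q_0\quad\text{only if}\quad P\text{ is a point mass}.
\end{equation}
Let $\mathcal O$ be the set of input vectors that induce $Q_0$. It may contain more than the zero vector, for instance when the warden sees a noisy modulo-two sum of two binary inputs.

For $v\in\mathcal O$ and $x\in\mathcal X_k\setminus\{v_k\}$, consider the input obtained from $v$ by replacing $v_k$ with $x$. Let it induce $Q_a$ at the warden and $W_a$ at Rx $k$, where $a=(k,v,x)$. Call $a$ a \emph{pulse} of user $k$ if $Q_a\ll Q_0$. Let $W_{a,0}$ be the distribution at Rx $k$ under $v$, and put $\cN_a=\supp W_a\setminus\supp W_{a,0}$ and $\kappa_a=W_a(\cN_a)$.

Now let $\cP$ be the set of product distributions with $Q[P]\ll Q_0$ for which some $v\in\mathcal O$ satisfies $P_k(v_k)\ge2/3$ for all $k$. This $v$ is unique, and we call it the \emph{base} of $P$. Every symbol $x\ne v_k$ with $P_k(x)>0$ forms a pulse $(k,v,x)$. For a pulse $a=(k,v,x)$, set $p_a=P_k(x)$ if $P$ has base $v$, and $p_a=0$ otherwise. A user without pulses must follow the base and carries no message, so we omit such users from the region.

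The set $\cP$ is compact and semialgebraic, and $\chi$ vanishes on it only where all $p_a$ vanish. The proof of Lemma \ref{lem:exp} therefore gives a rational exponent $\beta_a\in(0,1/2]$ for each pulse. Let $\beta_k$ be the smallest exponent among the pulses of user $k$, and let $\mathcal A_k$ be the set of its pulses that attain it.

Call user $k$ singular if $\kappa_a>0$ for some $a\in\mathcal A_k$, and regular otherwise. For $a\in\mathcal A_k$, put $c_a=\beta_k\kappa_a$ if $k$ is singular and $c_a=D(W_a\|W_{a,0})$ if $k$ is regular. Define $N_k$, $T_k$, and $\mathcal R$ as before. Define $\psi$ and $\cS$ using the coordinates $p_a/t^{\beta_k}$ for $a\in\mathcal A_k$, $k\in\cK$.

\begin{theorem}\label{thm:general}
Under (A$'$), $\mathcal R$ is the set of nonnegative $(R,L)$ such that, for some $\rho\in\cS$,
\begin{align*}
R_k&\le\sum_{a\in\mathcal A_k}c_a\rho_a&&\text{for every }k,\\
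L_k&\ge\sum_{a\in\mathcal A_k}\rho_a\big(D(Q_a\|Q_0)-c_a\big)&&\text{for every regular }k.
\end{align*}
TIN with pairwise keys suffices if every singular user has $\beta_k=\min_j\beta_j$.
\end{theorem}
\begin{proof}
Lemma \ref{lem:S} and its proof hold in the new coordinates. For a pulse $a\notin\mathcal A_k$ of user $k$, the analogue of \eqref{eq:loj} and Jensen's inequality show that any schedule with $\sum_i\chi(P_i)=O(\delta_n)$ satisfies
\begin{equation}\label{eq:minor}
\sum_ip_{ia}=O(nt^{\beta_a})=o\big(N_k/\log(1/t)\big).
\end{equation}
In each slot, the base $v_i$ of $P_i$ takes the place of the zero vector. The total pulse probability $q$ of user $k$ takes the place of $p_{ik}$.

\emph{Reliability.} When $U_{ki}=1$, a codeword contains pulse $a$ with probability $p_{ia}/\eta$. In all remaining cases it contains $v_{ik}$. A pulse $a\in\mathcal A_k$ in a retained slot adds $\log g_a(Y_{ki})$ to the score, where $g_a$ is defined like $g$ from $W_a$, $W_{a,0}$, and $\cN_a$. Other pulses add nothing.

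The true score has mean at least $((1-\xi)\theta\sum_{a\in\mathcal A_k}c_a\rho_a-o(1))T_k$, with the same variance bound as before. An output in $\cN_a$ requires some user to send a pulse. In a retained slot this has conditional probability $O(t^{\beta_k})$, both in the hopping mode and in the TIN mode under the stated condition. So again $\log\E e^{\Lambda'}\le o(T_k)$, and Lemma \ref{lem:rel} holds with $\sum_{a\in\mathcal A_k}c_a\rho_a$ in place of $c_k\rho_k$.

\emph{Covertness.} Equations \eqref{eq:split}--\eqref{eq:oneshot} are unchanged. The expansion \eqref{eq:moment} becomes $1+\sum_ap_{ia}\varphi_a(\nu)+O(q^2)$, where $\varphi_a$ is defined from $Q_a$. The bound $1+q^{1-\nu}$ becomes $1+\sum_ap_{ia}^{1-\nu}$. The two chi-squared estimates remain $O(q^2)$ and $O(q)$, the latter because $X_i$ depends on $U_i$ only through the indicator of a pulse. By \eqref{eq:minor}, Lemma \ref{lem:res} holds with $\sum_{a\in\mathcal A_k}\rho_aD(Q_a\|Q_0)$ in place of $\rho_kD(Q_k\|Q_0)$.

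We may take all $\rho_a>0$, so singular users have $\sum_{a\in\mathcal A_k}c_a\rho_a>0$. The choice of $J_k$ and the selection of a deterministic code then proceed as before.

\emph{Converse.} By (A$'$) and compactness, for large $n$ the input distribution of every slot lies in $\cP$, and the pulse probabilities tend uniformly to zero. In \eqref{eq:fano}, form $\tilde W$ from the output distribution for $X_{ki}=v_{ik}$. When the other users follow the base, a pulse $a\in\mathcal A_k$ has divergence at most $(c_a+o(1))T_k/N_k$ from $\tilde W$. The other pulses contribute $o(N_k)$ in total by \eqref{eq:minor}. Collisions contribute $o(N_k)$ by the same Jensen bound as before. This proves the bound on $R_k$.

In the key bound, the distribution of $Z_i$ given pulse $a$ converges uniformly to $Q_a$. Hence
\[
\log(M_kJ_k)\ge\Big(\sum_{a\in\mathcal A_k}\rho_aD(Q_a\|Q_0)-o(1)\Big)N_k ,
\]
and subtracting the bound on $\log M_k$ completes the proof.
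\end{proof}

\subsection{Sharpness of the Assumption}
\begin{proposition}
Suppose that, for every $k$ and every value of $x_{-k}$, distinct inputs of Tx $k$ induce distinct distributions at Rx $k$. Then (A$'$) holds if and only if every sequence of codes with $P_e\to0$ that satisfies \eqref{eq:covert} has $\log M_k=o(n)$ for all $k$.
\end{proposition}
\begin{proof}
Under (A$'$), the converse above gives $\log M_k=O(T_k)=o(n)$ for any key lengths.

Otherwise, choose a product distribution $P$ with $Q[P]=Q_0$ and some $P_k$ nondeterministic. Draw all codewords i.i.d.\ from the corresponding marginals. Take $J_j=(2|\mathcal X_j|)^n$ for all $j$, and $M_j=1$ for $j\ne k$. Rx $k$ knows $\mathbf X_{-k}$ from the keys. By the channel coding theorem, any rate below $I(X_k;Y_k|X_{-k})>0$ has vanishing average error probability.

For each user $j$ we have $\E\Xi_X\le|\mathcal X_j|^n$. So \eqref{eq:split}--\eqref{eq:oneshot}, with $\eta=\nu=1$, give $\E D(\hat Q^n\|Q_0^{\times n})\le K2^{-n}=o(\delta_n)$. Markov's inequality yields covert and reliable codes of positive rate.
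\end{proof}

The channels that violate (A$'$) include those whose warden has a constant output. Characterizing all of them would therefore solve the ordinary DM-IC capacity problem.

\section{Conclusion}\label{sec:concl}
We determined the covert capacity region and the key lengths of every DM-IC on which covertness forces the inputs to be nearly deterministic. The warden's channel fixes a rational exponent for each user and a convex set of pulse counts. The direct link fixes the information carried by each pulse, and the cross links play no role at first order.

When (T) fails, our scheme uses the fact that the model of \cite{ChoLee} lets each receiver know the other users' keys. We have not determined whether pairwise keys achieve the same region in that case. The $\Theta(N_k)$-scale correction to the throughput of singular users, where interference may matter again, also remains open.

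\end{document}
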